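\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Ed}{\mathbb{E}}
\newcommand{\Pd}{\mathbb{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\cg}{c^{\rm glob}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}

\title[Non-vanishing clustering in simple P.A. graphs]{Non-vanishing clustering in simple P.A. random graphs with edge insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that linear preferential attachment, with no geometry and no triangle-closing rule, can generate scale-free graphs whose global clustering coefficient stays bounded away from zero. At time $t$, with probability $f(t)$, a new vertex is attached preferentially. Otherwise two vertices are chosen preferentially and joined, unless this would create a loop or a repeated edge. For $f$ decreasing to zero and regularly varying with index $-\gamma$, $\gamma\in[0,1)$, the clustering coefficient is almost surely bounded away from zero if and only if $\gamma>0$. When repeated edges are kept, Alves, Ribeiro and Sanchis showed that it decays polynomially. For $0<\gamma<1/2$ we prove that the degrees obey a power law with exponent $2-2\gamma$, instead of the multigraph exponent $2-\gamma$, and that the maximum degree has order $\sqrt t$. For $\gamma>1/2$ a single clique contains almost all vertices.
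\end{abstract}
\maketitle

\section{Introduction}

The degree distribution and the clustering coefficient are usually the first observables on which a random graph is compared with data. Many real networks have heavy-tailed degrees and many triangles, and their average degree increases as they grow \cite{LKF07}. A basic problem in the area is to find simple growth rules from which these features emerge together.

Preferential attachment \cite{BA99} accounts for the heavy tails, but its classical versions create very few triangles. A natural remedy is to let old vertices connect to each other. Alves, Ribeiro and Sanchis \cite{ARS23} studied a model in which such edge-steps make up almost all of the steps. They found very large cliques, and yet a global clustering coefficient that still tends to zero polynomially fast.

Their process is a multigraph. Repeated edges are ignored when clustering is measured, but they count towards the degrees that drive the dynamics. In this paper we make one change: a loop or a repeated edge is discarded as soon as it is drawn. The degree of a vertex is then its number of neighbors. We prove that this is enough to obtain non-vanishing clustering. It also changes the power-law exponent and creates a phase transition.

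\subsection{The model}
We define simple connected graphs $G_t$, $t\ge1$, starting from a single edge $G_1$. Let $V_t$ be the vertex set of $G_t$, let $n_t$ and $m_t$ be its numbers of vertices and edges, and let $d_t(v)$ be the degree of $v$. Put
\[
\pi_t(v):=\frac{d_t(v)}{2m_t},\qquad D_t:=\max_{v\in V_t}d_t(v).
\]
The parameter is a function $f:(0,\infty)\to(0,1]$. Given the history $\Fc_t$ up to time $t$, the graph $G_{t+1}$ is obtained by one of two steps.
\begin{itemize}
\item {\bf Vertex-step}, with probability $f(t+1)$. A new vertex is joined to a vertex drawn from $\pi_t$.
\item {\bf Edge-step}, with probability $1-f(t+1)$. Two vertices are drawn independently from $\pi_t$. If they are distinct and not adjacent, they are joined. Otherwise $G_{t+1}=G_t$.
\end{itemize}
Always adding the edge gives the \emph{multigraph model} of \cite{ARS21,ARS23}. As in \cite{ARS23}, we assume throughout that $f$ decreases to zero and is regularly varying with index $-\gamma$, where $\gamma\in[0,1)$. That is, $f(at)/f(t)\to a^{-\gamma}$ for every $a>0$. Let $F(x):=\int_0^xf$. Chernoff bounds and the Borel--Cantelli lemma give, almost surely,
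\begin{equation}\label{eq:basic}
n_t\sim F(t)=t^{1-\gamma+o(1)},\qquad n_t-1\le m_t\le t.
\end{equation}

A statement holds \emph{for large $t$} if almost surely it holds for all $t$ beyond some finite random time. The letters $c,C$ denote positive deterministic constants, which may change from line to line. They depend only on $\gamma$ and on the parameters fixed in the statement at hand. We write $a_t\asymp b_t$ if $cb_t\le a_t\le Cb_t$ for large $t$. Terms $O(1)$ and $o(1)$ may be random.

\subsection{Main results and discussion}

\subsubsection{Clustering coefficient}
Let $\Delta_t$ and $\Lambda_t$ be the numbers of triangles and of cherries (paths with two edges) in $G_t$. The global clustering coefficient is $\cg_t:=3\Delta_t/\Lambda_t$.

Bollob\'as and Riordan \cite{BR03} showed that its mean has order $\log^2(t)/t$ in the Barab\'asi--Albert model, and Eggemann and Noble \cite{EN11} obtained the order $\log(t)/t$ for an affine version. In the multigraph model, after simplification, it equals $t^{-(1-\gamma)/2+o(1)}$ \cite{ARS23}. Positive values have been obtained by adding further structure. Examples are the spatial model of Jacob and M\"orters \cite{JM15}, when the degrees have finite variance, and random intersection graphs \cite{BK16}. Heavy tails are a real obstacle: Ostroumova Prokhorenkova and Samosvat \cite{OS14} proved that the coefficient vanishes for all simple graphs whose degrees are sampled independently from a power law with exponent in $(2,3)$. Recently Catanzaro, van der Hofstad and Garlaschelli \cite{CHG26} obtained positive average \emph{local} clustering without geometry, in a static model whose global coefficient still vanishes.

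\begin{theorem}[Non-vanishing clustering]\label{thm:clustering}
The following hold almost surely.
\begin{enumerate}[(a)]
\item If $0<\gamma<1$, then $\liminf_t\cg_t\ge c$.
\item If $0<\gamma<1/2$, then also $\limsup_t\cg_t\le1-c$.
\item If $1/2<\gamma<1$, then $\cg_t\to1$.
\item If $\gamma=0$, then $\liminf_t\cg_t=0$.
\end{enumerate}
\end{theorem}

For $\gamma<1/2$ the edge density $m_t/n_t^2$ tends to zero polynomially, by \eqref{eq:basic}, so the clustering is not an effect of density. Theorem \ref{thm:powerlaw} below shows that these graphs are scale-free. To our knowledge, this is the first proof of both properties for a preferential attachment model in which vertices are selected through their degrees alone.

\subsubsection{Cliques}
Let $\omega_t$ be the clique number of $G_t$. In the multigraph model the clique number is $t^{(1-\gamma)/2+o(1)}$, essentially the reciprocal of the clustering coefficient \cite{ARS23}. For constant $f$, see \cite{ARS21C,DD26}.

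\begin{theorem}[Cliques]\label{thm:cliques}
Let $0<\gamma<1$.
\begin{enumerate}[(a)]
\item For each fixed $k\ge3$, the number of $k$-cliques in $G_t$ is $\asymp m_t^{k/2}$.
\item For large $t$ we have $\omega_t\ge t^c$. If $\gamma<1/2$, then also $\omega_t\le t^{1/2-c}$.
\item If $\gamma>1/2$, then $\omega_t/n_t\to1$ almost surely.
\end{enumerate}
\end{theorem}

The order in (a) is the largest possible for a graph with $m_t$ edges. By (b) and Theorem~\ref{thm:clustering}, the inverse relation between clustering and clique number does not hold in the simple model.

\subsubsection{Degrees}
The multigraph model has power-law exponent $2-\gamma$ \cite{ARS21}. For simple graphs with exponent $\alpha<2$, Seyed-allaei, Bianconi and Marsili \cite{SBM06} argued heuristically as follows. \emph{If} the degrees are uncorrelated and are cut off at the square root of the number of edges, then a graph on $n$ vertices should have about $n^{2/\alpha}$ edges and non-vanishing clustering. Their example was based on merging vertices. The exponent $2/\alpha$ also appears in the study of densification by Leskovec, Kleinberg and Faloutsos \cite{LKF07}. Zhou \cite{Z02} observed exponents below two in simulations of a directed model without repeated links. We prove that in our model the dynamics produce the cutoff.

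\begin{theorem}[Maximum degree]\label{thm:maxdeg}
If $0<\gamma<1$, then $D_t\asymp\sqrt{m_t}$. Moreover, for large $t$, at least $c\sqrt{m_t}$ vertices have degree at least $c\sqrt{m_t}$.
\end{theorem}

Let $N_t(k)$ be the number of vertices of degree at least $k$ in $G_t$.

\begin{theorem}[Densification and power law]\label{thm:powerlaw}
Let $0<\gamma<1/2$. Then $m_t\asymp t$, and
\[
\frac1{\log t}\sum_{r\le t}\frac1{m_r}\longrightarrow\frac{1-\gamma}{1-2\gamma}\quad\text{almost surely.}
\]
There is $c=c(\gamma)$ such that, for every $\delta>0$ and some almost surely finite $A=A(\delta)$,
\[
A^{-1}k^{-(1-2\gamma)-\delta}\le\frac{N_t(k)}{n_t}\le A\,k^{-(1-2\gamma)+\delta}
\]
for large $t$ and all $1\le k\le c\sqrt t$.
\end{theorem}

Thus the power-law exponent is $\alpha=2-2\gamma$, which takes every value in $(1,2)$. We also get $m_t=n_t^{2/\alpha+o(1)}$ and $D_t=n_t^{1/\alpha+o(1)}$, which are the relations predicted in \cite{SBM06}.

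We do not prove that $\cg_t$ converges when $\gamma\le1/2$, and we do not determine the exponent of $\omega_t$ in that range.

\subsection{Main technical ideas}
In the multigraph model each degree, suitably normalized, is a martingale. Here the growth rate of a vertex depends on the degrees of all its neighbors. This is not a small perturbation, since on average a positive fraction of the edge-steps is rejected.

Our starting point is a \emph{saturation principle}: vertices of degree much larger than $\sqrt{m_t}$ carry a small fraction of the total degree. It follows that vertices of degree well below $\sqrt{m_t}$ grow at almost the unconstrained rate. This gives a self-improving bound on $D_t/\sqrt{m_t}$, and then a core of about $\sqrt{m_t}$ vertices with degrees of order $\sqrt{m_t}$. The core supplies the triangles.

To find the exponent we use a random clock $\sigma_t$ in which small degrees grow exponentially at rate one. The core at time $t$ has about as many vertices as the whole graph had $\frac12\log m_t$ clock units earlier. This is a delay relation for the clock, and we show that it determines the speed of the clock.

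\section{A saturation principle: hubs carry little degree}\label{s:saturation}

Let $\Gamma_t(v)$ be the set of neighbors of $v$ in $G_t$, and define
\[
q_t(v):=\pi_t\big(\Gamma_t(v)\cup\{v\}\big).
\]
This is the probability that an edge-step is rejected, given that its first vertex is $v$. Since $|\Gamma_t(v)\cup\{v\}|\le2d_t(v)$,
\begin{equation}\label{eq:contribution}
\text{vertices of degree at most }K\sqrt{m_t}\text{ contribute at most }\frac{Kd_t(v)}{\sqrt{m_t}}\text{ to }q_t(v).
\end{equation}

\begin{proposition}[Saturation]\label{prop:saturation}
For every $a\in(0,1]$ there is $K\ge1$, depending on $a$ only, such that for large $t$
\[
\pi_t\big(\{v: d_t(v)>K\sqrt{m_t}\}\big)\le a.
\]
\end{proposition}

\begin{proof}
The claim is trivial for $a=1$. We show that if it holds for $a$, then it holds for every $a'>a/(1+a)$. The infimum of the valid values of $a$ must then be zero.

Let $K$ work for $a$, fix $\delta\in(0,1)$, and define the sets of high and low vertices by
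\[
\Hc_t:=\{v\in V_t: d_t(v)>K\sqrt{m_t}\},\qquad
\Lc_t:=\{v\in V_t: d_t(v)\le\delta\sqrt{m_t}/K\}.
\]
An edge added at step $t+1$ is \emph{marked} if it joins a vertex of $\Hc_t$, called its \emph{owner}, to a vertex of $\Lc_t$ or to a new vertex.

\smallskip\noindent\underline{The number of marked edges.}
Write $h=\pi_t(\Hc_t)$ and $\ell=\pi_t(\Lc_t)$. An edge-step adds a marked edge with probability $p'\le2h\ell$. It adds an unmarked edge whenever its first vertex $v$ lies in $\Lc_t$ and its second lies outside $\Hc_t\cup\Gamma_t(v)\cup\{v\}$. By \eqref{eq:contribution}, it therefore adds an unmarked edge with probability $p''\ge\ell(1-h-\delta)$. Hence $(1-h-\delta)p'\le2hp''$, that is,
\[
p'\le\frac{2h}{1+h-\delta}\,(p'+p'').
\]
The same inequality holds for a vertex-step, where $p'=h$ and $p'+p''=1$. The fraction increases with $h$, and $h\le a$ for large $t$. Apply Proposition \ref{prop:levy} to the marked edges and to all edges. It shows that the number of marked edges in $G_t$ is at most
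\begin{equation}\label{eq:marked}
\Big(\frac{2a}{1+a-\delta}+o(1)\Big)m_t.
\end{equation}

\noindent\underline{A very large hub owns most of its edges.}
Let $W:=\bigcup_{r\le t}(V_r\setminus\Lc_r)$. For $j\ge0$, consider the times $r\le t$ with $4^{-j-1}m_t<m_r\le4^{-j}m_t$. A vertex that is not low at one of these times has degree larger than $2^{-j-1}\delta\sqrt{m_t}/K$ at the last of them. The total degree is then at most $2\cdot4^{-j}m_t$. Therefore
\[
|W|\le\sum_{j\ge0}4\cdot2^{-j}K\sqrt{m_t}/\delta=8K\sqrt{m_t}/\delta.
\]
Now take $u\in V_t$. At most $K\sqrt{m_t}+1$ of its edges were received at birth or while $u$ was not high. Each other edge at $u$ is owned by $u$ or has its other endpoint in $W$. \emph{Since $G_t$ is simple}, there are at most $|W|$ edges of the last kind. So $u$ owns all but at most $10K\sqrt{m_t}/\delta$ of its edges.

Put $K'=10K/\delta^2$. If $d_t(u)>K'\sqrt{m_t}$, then $u$ owns at least $(1-\delta)d_t(u)$ edges. Every marked edge has one owner, so \eqref{eq:marked} gives
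\[
\limsup_t\pi_t\big(\{u:d_t(u)>K'\sqrt{m_t}\}\big)\le\frac{a}{(1-\delta)(1+a-\delta)}.
\]
This is smaller than $a'$ when $\delta$ is small.
\end{proof}

\begin{corollary}\label{cor:q}
For every $\eta\in(0,1)$ there is $\e=\e(\eta)\in(0,1)$ such that, for large $t$, every vertex with $d_t(v)\le\e\sqrt{m_t}$ satisfies $q_t(v)\le\eta$.
\end{corollary}
\begin{proof}
Take $a=\eta/2$ and $\e=\eta/(2K)$, and use \eqref{eq:contribution}.
\end{proof}

\section{Applications of the saturation principle}\label{s:growth}

We now derive lower bounds on the degrees. Define the clock
\[
\lambda_t:=\frac{1-f(t+1)/2}{m_t},\qquad\sigma_t:=\sum_{r=1}^{t-1}\lambda_r,\qquad\sigma(s,t):=\sigma_t-\sigma_s.
\]
The factor $e^{\sigma_t}$ is a random counterpart of the normalizing function $\phi$ in \cite{ARS23}. Note that $1/(2m_t)\le\lambda_t\le1/m_t$ and that $\sigma_{t+1}$ is $\Fc_t$-measurable.

For $v\in V_t$ let $I_t(v):=d_{t+1}(v)-d_t(v)\in\{0,1\}$. Its conditional mean given $\Fc_t$ is
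\[
p_t(v):=f(t+1)\pi_t(v)+2(1-f(t+1))\pi_t(v)(1-q_t(v)),
\]
and so
\begin{equation}\label{eq:rate}
(1-q_t(v))\lambda_td_t(v)\le p_t(v)\le\lambda_td_t(v).
\end{equation}
For all $t\ge s\ge s_0$, with $s_0$ deterministic, we also have
\begin{align}
\sqrt{m_t/m_s}&\le e^{2\sigma(s,t)/3},\label{eq:mclock}\\
e^{\sigma(s,t)}&\ge t/(2s)\qquad\text{if }\gamma>0.\label{eq:tclock}
\end{align}
The first bound follows from $\log(m_t/m_s)\le\sum_{r=s}^{t-1}1/m_r$ and $f(s_0)\le1/2$. The second follows from $m_r\le r$ and $\sum_rf(r)/r<\infty$.

\begin{definition}[Regular vertices]
A vertex $v\in V_s$ is \emph{$(s,B)$-regular} if
\[
\log\frac{d_b(v)}{d_a(v)}\ge\sum_{r=a}^{b-1}\lambda_r(1-q_r(v))-B\qquad\text{for all }s\le a\le b.
\]
\end{definition}

\begin{lemma}[Most vertices are regular]\label{lem:regular}
Let $\beta\in(0,1)$ and $B=1+20/\beta$. For large $s$, at least $(1-\beta)n_s$ vertices are $(s,B)$-regular.
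\end{lemma}

\begin{proof}
Condition on $\Fc_s$. For $v\in V_s$ consider the martingale
\[
\sum_{r=s}^{t-1}\frac{I_r(v)-p_r(v)}{d_r(v)},\qquad t\ge s,
\]
and say that $v$ is \emph{stopped} when its absolute value first reaches or exceeds $10/\beta$. We have $\sum_{r=a}^{b-1}I_r(v)/d_r(v)\le1+\log(d_b(v)/d_a(v))$. Together with \eqref{eq:rate}, this shows that a vertex which is never stopped is $(s,B)$-regular.

Fix $\theta\in\{-1,0,1\}^{V_s}$ and let $\xi_r:=\frac14\sum_v\theta_vI_r(v)/d_r(v)$, where the sum is over the vertices of $V_s$ not stopped by time $r$. At most two degrees change in a step. Hence $|\xi_r|\le1/2$ and
\[
\sum_{r\ge s}\xi_r^2\le\frac{n_s}8\sum_{j\ge1}j^{-2}\le\frac{n_s}4.
\]
Since $e^{x-x^2}\le1+x$ for $|x|\le1/2$, the process
\[
\exp\Big\{\sum_{r=s}^{t-1}\big(\xi_r-\Ed[\xi_r\mid\Fc_r]-\xi_r^2\big)\Big\}
\]
is a supermartingale. Suppose that more than $\beta n_s$ vertices are ever stopped. Let $\theta_v$ be the sign of the martingale of $v$ at its stopping time, and $0$ if $v$ is never stopped. For this $\theta$ the process reaches $e^{9n_s/4}$. By the maximal inequality and a union bound over $\theta$, this has probability at most $3^{n_s}e^{-9n_s/4}\le e^{-n_s}$. Finally, $\sum_s\Ed e^{-n_s}<\infty$.
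\end{proof}

We abbreviate $(s,41)$-regular to \emph{$s$-regular}. Thus, for large $s$, at least half of the vertices of $G_s$ are $s$-regular.

\begin{lemma}[Growth of regular vertices]\label{lem:growth}
Let $\eta\in(0,1/6]$ and $B\ge1$. For large $s$, every $(s,B)$-regular vertex $v$ satisfies, for all $t\ge s$,
\begin{equation}\label{eq:crude}
d_t(v)\ge c\min\big\{\sqrt{m_t},\,e^{(1-\eta)\sigma(s,t)}\big\}.
\end{equation}
If in addition $K\ge1$ and $D_r\le K\sqrt{m_r}$ for all $s\le r\le t$, then
\begin{equation}\label{eq:fine}
d_t(v)\ge c\min\big\{\sqrt{m_t},\,K^{-6\eta}e^{\sigma(s,t)}\big\}.
\end{equation}
Neither $c=c(\eta,B)$ nor the threshold for $s$ depends on $K$.
\end{lemma}

\begin{proof}
Take $\e$ from Corollary \ref{cor:q} and put $x_r:=d_r(v)/\sqrt{m_r}$. If $s\le a\le t$ and $x_r\le\e$ for $a\le r<t$, then regularity and \eqref{eq:mclock} give
\begin{equation}\label{eq:x}
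x_t\ge x_a\,e^{-B+\sigma(a,t)/6}.
\end{equation}
Suppose first that $x_r>\e$ for some $r\in[s,t]$, and take the last such $r$. Either $r=t$, or \eqref{eq:x} applies with $a=r+1$ and $x_a\ge\e/2$. In both cases $x_t\ge\e e^{-B}/2$, which proves both bounds.

Otherwise $q_r(v)\le\eta$ on $[s,t]$, and \eqref{eq:crude} follows from regularity. Under the additional hypothesis, \eqref{eq:contribution} and \eqref{eq:x} give $q_r(v)\le Kx_r\le Ke^{B-\sigma(r,t)/6}$. Therefore
\[
\sum_{r=s}^{t-1}\lambda_rq_r(v)\le\int_0^\infty\min\{\eta,Ke^{B-y/6}\}\,{\rm d}y=6\eta\big(1+B+\log(K/\eta)\big).
\]
Regularity now gives \eqref{eq:fine}.
\end{proof}

\section{Proof of Theorem \ref{thm:maxdeg}: maximum degree and the core}\label{s:core}

In this section $\gamma>0$. For $s\le t$ let $Y_{s,t}:=\sum_{v\in V_t\setminus V_s}d_t(v)$ be the total degree of the vertices born after time $s$. We need two martingale estimates, whose proofs are postponed to Section~\ref{s:upper}.

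\begin{lemma}[Total degree of young vertices]\label{lem:young}
For large $s$ and all $t\ge s$,
\[
Y_{s,t}\le CF(s)e^{\sigma(s,t)}.
\]
\end{lemma}

\begin{lemma}[Old and young neighbors]\label{lem:hub}
For large $t$ and all $s\le t$,
\[
D_t\le n_s+\sum_{r=s}^{t-1}\frac{D_r}{m_r}\Big(f(r+1)+\frac{Y_{s,r}}{m_r}\Big)+5\log t.
\]
\end{lemma}

Define the inverse clock and the birth time of the core by
\[
\tau(x):=\max\{t:\sigma_t\le x\},\qquad\rho(t):=\tau\big(\sigma_t-\tfrac12\log m_t\big).
\]
By \eqref{eq:mclock}, $\rho(t)\to\infty$. Since $\lambda_r\le1$,
\begin{equation}\label{eq:rho}
\sqrt{m_t}\le e^{\sigma(\rho(t),t)}\le e\sqrt{m_t}.
\end{equation}

\begin{proposition}[The core]\label{prop:core}
For large $t$ we have $D_t\le C\sqrt{m_t}$, and
\begin{equation}\label{eq:core}
F(\rho(t))\asymp\sqrt{m_t}.
\end{equation}
Moreover, there is $c_0=c_0(\gamma)\in(0,1)$ such that, for large $s$, every $s$-regular vertex satisfies
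\begin{equation}\label{eq:sharp}
d_t(v)\ge c_0\min\big\{\sqrt{m_t},\,e^{\sigma(s,t)}\big\}\qquad\text{for all }t\ge s.
\end{equation}
\end{proposition}

Theorem \ref{thm:maxdeg} follows by taking $s=\rho(t)$ in \eqref{eq:sharp}.

\begin{proof}
Fix $\eta=\gamma/24$.

\smallskip\noindent\underline{The average degree diverges.}
Fix $L\ge2$ and sum \eqref{eq:crude} over the $s$-regular vertices, with $s=\lfloor t/L\rfloor$. By \eqref{eq:tclock}, for large $t$ we get $m_t\ge cF(t/L)L^{1-\eta}$, with $c$ independent of $L$. Thus $\liminf_tm_t/F(t)\ge cL^{\gamma-\eta}$. As $L$ is arbitrary, $F(t)=o(m_t)$.

\smallskip\noindent\underline{A self-improving bound.}
Let $t$ be large, write $\rho=\rho(t)$, and let $K\ge1$ be any number such that
\begin{equation}\label{eq:hyp}
D_r\le K\sqrt{m_r}\qquad\text{for }\rho\le r\le t.
\end{equation}
All estimates below are uniform in $K$. By \eqref{eq:fine} and \eqref{eq:rho}, at least $n_\rho/2$ vertices of $G_t$ have degree at least $cK^{-\gamma/4}\sqrt{m_t}$. The degrees sum to $2m_t$, so
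\begin{equation}\label{eq:Frho}
F(\rho)\le CK^{\gamma/4}\sqrt{m_t}.
\end{equation}
We apply Lemma \ref{lem:hub} with $s=\min\{t,\lceil K\rho\rceil\}$. By Proposition \ref{prop:rv},
\[
F(s)\le CK^{1-\gamma/2}F(\rho)\le CK^{1-\gamma/4}\sqrt{m_t}.
\]
If $s=t$, the sum in that lemma is empty. If $s<t$, then \eqref{eq:tclock} and \eqref{eq:rho} give $e^{\sigma(s,t)}\le2e\sqrt{m_t}/K$. By Lemma \ref{lem:young} and \eqref{eq:mclock},
\begin{align*}
\sum_{r=s}^{t-1}\frac{D_rY_{s,r}}{m_r^2}
&\le CKF(s)\sum_{r=s}^{t-1}\lambda_r\frac{e^{\sigma(s,r)}}{\sqrt{m_r}}\\
&\le CKF(s)\frac{e^{\sigma(s,t)}}{\sqrt{m_t}}\sum_{r=s}^{t-1}\lambda_re^{-\sigma(r,t)/3}\le CF(s).
\end{align*}
Also, by \eqref{eq:basic},
\[
\sum_{r=s}^{t-1}\frac{D_rf(r+1)}{m_r}\le CK\sum_{r=s}^{t-1}\frac{f(r+1)}{\sqrt{F(r+1)}}\le CK\sqrt{F(t)}=K\cdot o(\sqrt{m_t}).
\]
Altogether $D_t\le(CK^{1-\gamma/4}+K/4)\sqrt{m_t}$. Hence there is $K_0=K_0(\gamma)\ge1$ such that, for large $t$ and all $K\ge K_0$,
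\begin{equation}\label{eq:improve}
\text{\eqref{eq:hyp} implies }D_t\le\tfrac12K\sqrt{m_t}.
\end{equation}

\noindent\underline{Conclusion.}
If $D_t/\sqrt{m_t}$ were unbounded, \eqref{eq:improve} would fail at a late time when it sets a new record $K$. So $K_*:=\limsup_tD_t/\sqrt{m_t}$ is finite. If $K_*\ge K_0$, then \eqref{eq:improve} with $K=3K_*/2$ gives $K_*\le3K_*/4$, which is impossible. Thus $D_t\le K_0\sqrt{m_t}$ for large $t$.

Now \eqref{eq:fine} gives \eqref{eq:sharp}, and \eqref{eq:Frho} gives the upper bound in \eqref{eq:core}. The lower bound follows from Lemma \ref{lem:young} and \eqref{eq:rho}, since
\[
2m_t\le n_\rho D_t+Y_{\rho,t}\le CF(\rho)\sqrt{m_t}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:clustering} and \ref{thm:cliques}: clustering and cliques}\label{s:clustering}

When $0<\gamma<1/2$ we use the estimate $m_t\asymp t$. It is proved in Lemma \ref{lem:linear}, independently of this section.

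\subsection{Connections inside the core}
As in the clique constructions of \cite{ARS21C,DD26}, we first find vertices of high degree and then let further edge-steps connect them. Put $U_s(\e):=\{v\in V_s:d_s(v)\ge\e\sqrt{m_s}\}$.

\begin{lemma}\label{lem:sprinkle}
Fix $\e\in(0,1)$ and $k\ge1$. For large $s$, if $|U_s(\e)|\ge\e\sqrt{m_s}$, then in the graph $G_{s+m_s}$ every set of at most $k$ vertices of $U_s(\e)$ has at least $c\sqrt{m_s}$ common neighbors in $U_s(\e)$.
\end{lemma}

\begin{proof}
Condition on $\Fc_s$, with $f(s)\le1/2$. During the next $m_s$ steps there are at most $2m_s$ edges. At each of these steps, each pair in $U_s(\e)$ is drawn in an edge-step with conditional probability at least $\e^2/(16m_s)$. Using extra randomness, retain the drawn pair in such a way that each pair is drawn and retained with exactly this probability. The outcomes are then $m_s$ i.i.d.\ trials, and every retained pair is an edge of $G_{s+m_s}$.

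Extend the trials to an infinite i.i.d.\ sequence, and look at the first $P$ of them, where $P$ is an independent Poisson variable of mean $m_s/2$. The retained pairs form an Erd\H{o}s--R\'enyi graph on $U_s(\e)$ with edge probability $1-e^{-\e^2/32}$. This graph lies in $G_{s+m_s}$ unless $P>m_s$. By Chernoff bounds and a union bound over the sets, the conclusion fails with conditional probability at most $Ce^{-c\sqrt{m_s}}$. The expectation of this bound is summable in $s$, because $m_s\ge n_s-1$.
\end{proof}

Let $t^-$ be the largest $s$ with $s+m_s\le t$. Then $t^-\to\infty$ and $t-t^-\le m_{t^-}+1$, so
\begin{equation}\label{eq:tminus}
m_{t^-}\le m_t\le3m_{t^-}.
\end{equation}

\begin{lemma}\label{lem:pairs}
Fix $\e\in(0,1)$. For large $s$, the set $\bigcap_{r\ge s}U_r(\e)$ is a clique of $G_t$ whenever $\sigma(s,t)\ge16\e^{-2}\log s$.
\end{lemma}

\begin{proof}
Condition on $\Fc_s$ and fix distinct $u,v\in V_s$. If both lie in $U_r(\e)$, the pair is drawn at step $r+1$ with probability at least $\e^2\lambda_r/4$. Therefore
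\[
e^{\e^2\sigma(s,t)/4}\,\mathbf 1\{u,v\in U_r(\e)\text{ for }s\le r<t,\text{ and }u\notin\Gamma_t(v)\}
\]
is a supermartingale. It reaches $s^4$ with probability at most $s^{-4}$. There are at most $s^2$ pairs, so the Borel--Cantelli lemma applies.
\end{proof}

\subsection{Cliques}

\begin{proof}[Proof of Theorem \ref{thm:cliques}]
\underline{Part (a).} There are at most $m_tD_t^{k-2}\le Cm_t^{k/2}$ cliques of size $k$. By Theorem \ref{thm:maxdeg}, Lemma \ref{lem:sprinkle} applies at $s=t^-$ with some $\e=\e(\gamma)$. Choosing vertices one at a time, we find at least $(c\sqrt{m_s})^k/k!$ cliques. Now use \eqref{eq:tminus}.

\smallskip\noindent\underline{Part (b), lower bound.}
For large $s$ and all $r\ge s$, \eqref{eq:rho} and \eqref{eq:mclock} give $e^{\sigma(\rho(s),r)}\ge\sqrt{m_r}$. So, by \eqref{eq:sharp}, the $\rho(s)$-regular vertices belong to $\bigcap_{r\ge s}U_r(c_0)$. Take $s=\lfloor t^\delta\rfloor$ with $\delta=c_0^2/20$. By \eqref{eq:tclock} and Lemma \ref{lem:pairs}, these vertices form a clique of $G_t$. Its size is at least $c\sqrt{m_s}$ by \eqref{eq:core}, and this exceeds a positive power of $t$ by \eqref{eq:basic}.

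\smallskip\noindent\underline{Part (b), upper bound.}
Let $\gamma<1/2$. There is $C_1=C_1(\gamma)\ge1$ such that $D_r^2/(2m_r^2)\le C_1/r$ for large $r$. The left side bounds the probability that a given pair is drawn in an edge-step at time $r+1$. Let $E_s$ be the event that this inequality holds for all $r\ge s$. Put
\[
s=\lfloor t^{1-1/(10C_1)}\rfloor,\qquad k=\lceil3\sqrt s\rceil,\qquad a_r=1-\prod_{i=r}^{t-1}\Big(1-\frac{C_1}i\Big)\quad(s\le r\le t).
\]
For large $t$ we have $1-a_s\ge t^{-1/5}$ and $k\ge t^{2/5}$.

Label the vertices in order of birth, condition on $\Fc_s$, and fix a set $\mathcal P$ of pairs of labels. Let $X_r$ count the pairs in $\mathcal P$ that have not been drawn in an edge-step during $(s,r]$. For $a,p\in[0,1]$ and integers $x\ge1$,
\[
a^x+xp(1-a)a^{x-1}\le(a+p(1-a))^x.
\]
Taking $a=a_{r+1}$ and $p=C_1/r$ shows that $a_r^{X_r}$, set to zero once the inequality defining $E_s$ has failed, is a supermartingale. Here $0^0=1$. Hence $\Pd(X_t=0,E_s\mid\Fc_s)\le a_s^{|\mathcal P|}$.

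Suppose that $G_t$ has a $k$-clique. Remove from it the edges of $G_s$ and those created by vertex-steps. This leaves a set $\mathcal P$ of at least $\binom k2-s-k\ge k^2/4$ pairs with $X_t=0$. Given $\Fc_s$, the set $\mathcal P$ is determined by the $k$ vertices and their first neighbors. Thus
\[
\Pd(\omega_t\ge k,\,E_s)\le(t+1)^{2k}\exp\{-k^2t^{-1/5}/4\}.
\]
This is summable in $t$, and $E_s$ holds for large $s$.

\smallskip\noindent\underline{Part (c).}
Fix $\beta\in(0,1/2)$, and let $s'=\lfloor(1-2\beta)t\rfloor$ and $s=\lfloor(1-\beta)t\rfloor$. Since $m_t\le n_t^2\le t^{1-c}$, both $\sigma(s',s)$ and $\sigma(s,t)$ exceed a positive power of $t$. In particular, by \eqref{eq:mclock}, $e^{5\sigma(s',r)/6}\ge\sqrt{m_r}$ for all $r\ge s$. Apply Lemma \ref{lem:regular} at time $s'$, and \eqref{eq:crude} with $\eta=1/6$. They show that at least $(1-\beta)n_{s'}$ vertices belong to $\bigcap_{r\ge s}U_r(\e)$, for some $\e=\e(\beta)$. By Lemma \ref{lem:pairs},
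\[
\liminf_t\omega_t/n_t\ge(1-\beta)(1-2\beta)^{1-\gamma}.
\]
Let $\beta\to0$.
\end{proof}

\subsection{Clustering coefficient}

\begin{proof}[Proof of Theorem \ref{thm:clustering}]
\underline{Part (a).} Theorem \ref{thm:cliques}(a) gives $\Delta_t\ge cm_t^{3/2}$, and Theorem \ref{thm:maxdeg} gives $\Lambda_t\le m_tD_t\le Cm_t^{3/2}$.

\smallskip\noindent\underline{Part (b).}
Let $s=t^-$. By \eqref{eq:core} there is an integer $L=L(\gamma)$ such that $s':=L\rho(s)$ satisfies $n_{s'}\ge8\sqrt{m_s}$ for large $t$. We have $s'\le s$, since $F(s')\le C\sqrt s=o(F(s))$. Also $\sigma(\rho(s),s')\le C$, since $m_r\asymp r$. Applying \eqref{eq:sharp} to the $s'$-regular vertices, we get $|U_s(\e)|\ge4\sqrt{m_s}$ for some $\e=\e(\gamma)$.

This set contains at least $7m_s$ pairs, while $G_t$ has at most $3m_s$ edges. So at least $4m_s$ of the pairs are not adjacent in $G_t$. By Lemma \ref{lem:sprinkle}, each of them has at least $c\sqrt{m_s}$ common neighbors. Hence $\Lambda_t-3\Delta_t\ge cm_t^{3/2}\ge c\Lambda_t$.

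\smallskip\noindent\underline{Part (c).}
We have $\cg_t\ge\binom{\omega_t}3/\binom{n_t}3$, which tends to $1$ by Theorem \ref{thm:cliques}(c).

\smallskip\noindent\underline{Part (d).}
We first show that rejections are rare on average. Let $s=\lceil t^{2/3}\rceil$, so that $n_s=t^{2/3+o(1)}$. Sum \eqref{eq:crude} over the $s$-regular vertices. Since $\sqrt{m_t}=o(n_s)$, the minimum in \eqref{eq:crude} must be its second term, and
\[
e^{(1-\eta)\sigma(s,t)}\le Cm_t/n_s\le t^{1/3+o(1)}.
\]
Iterating over $t,t^{2/3},t^{4/9},\dots$ and letting $\eta\to0$ gives $\sigma_t\le(1+o(1))\log t$. As $f\to0$ and $m_r\le r$, it follows that $\sum_{r<t}1/m_r\sim\log t$. On the other hand,
\[
\sum_{r<t}\frac{m_{r+1}-m_r}{m_r}\ge\log m_t\sim\log t.
\]
Subtracting, we get $\sum_{r<t}\mathbf 1\{m_{r+1}=m_r\}/m_r=o(\log t)$. Step $r+1$ is rejected with conditional probability $(1-f(r+1))Q_r$, where $Q_r:=\sum_v\pi_r(v)q_r(v)$. Proposition \ref{prop:levy} gives $\sum_{r<t}Q_r/m_r=o(\log t)$. By the Cauchy--Schwarz inequality,
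\begin{equation}\label{eq:Q}
\sum_{r<t}\frac{\sqrt{Q_r}}{m_r}=o(\log t).
\end{equation}

Next we bound the rate at which triangles appear. Let $y_v:=\pi_r(\Gamma_r(v))$, $R_r:=\sum_vy_v^2$ and $S_r:=\sum_vd_r(v)^2$. A new triangle needs both drawn vertices to be neighbors of its third vertex, so $\Ed[\Delta_{r+1}-\Delta_r\mid\Fc_r]\le R_r$. Hence $(1+\Delta_t)\exp\{-\sum_{r<t}R_r/(1+\Delta_r)\}$ is a positive supermartingale, and almost surely
\begin{equation}\label{eq:logDelta}
\log(1+\Delta_t)\le\sum_{r<t}\frac{R_r}{1+\Delta_r}+O(1).
\end{equation}
Fix $\eta$, take $\e$ from Corollary \ref{cor:q}, and let $r$ be large. Since $\sum_vy_v=S_r/(2m_r)$, the vertices outside $U=U_r(\e)$ contribute at most $\eta S_r/m_r$ to $R_r$. For the others we have two bounds:
\[
\sum_{v\in U}y_v^2\le\sum_{v\in U}q_r(v)\le\frac{2\sqrt{m_r}\,Q_r}{\e},
\qquad
\sum_{v\in U}y_v^2\le\sum_{v\in U}\frac{d_r(v)S_r}{4m_r^2}\le\frac{S_r^2}{4\e m_r^{5/2}}.
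\]
The second uses Cauchy--Schwarz. Taking their geometric mean gives
\[
R_r\le\frac{S_r}{m_r}\Big(\eta+\frac{\sqrt{Q_r}}{\e}\Big).
\]

Suppose that $\liminf_t\cg_t>0$. A connected graph with at least three vertices has $S_r\ge3m_r$, so $\Lambda_r=S_r/2-m_r\ge S_r/6$. Thus $\Delta_r\ge bS_r$ for large $r$ and some random $b>0$. Then \eqref{eq:Q} and \eqref{eq:logDelta} give $\log(1+\Delta_t)\le(\eta/b+o(1))\log t$ for every rational $\eta\in(0,1)$. This contradicts $\Delta_t\ge bm_t=t^{1-o(1)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:powerlaw}: densification and power law}\label{s:powerlaw}

In this section $0<\gamma<1/2$. The argument is deterministic, on the almost sure event where the estimates of Section \ref{s:core} hold. For $x\ge0$ define
\[
M(x):=m_{\tau(x)},\qquad T(x):=\int_0^xM(y)\,{\rm d}y,\qquad g(x):=x-\tfrac12\log M(x),
\]
and set $T(x)=0$ for $x<0$. Since $T(\sigma_t)=\sum_{r<t}(1-f(r+1)/2)$, we have $T(x)\sim\tau(x)$. In particular $M(x)\le2T(x)$ for large $x$, so $\log T$ is eventually $2$-Lipschitz. If $t=\tau(x)$, then $g(x)$ is within $1$ of $\sigma_t-\frac12\log m_t$. Thus $g(x)\to\infty$ and $T(g(x))\asymp\rho(t)$. So \eqref{eq:core} becomes the delay relation
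\begin{equation}\label{eq:delay}
M(x)\asymp F\big(T(g(x))\big)^2.
\end{equation}

\subsection{Number of edges}

\begin{lemma}\label{lem:linear}
We have $M(x)\asymp T(x)$, and therefore $m_t\asymp t$.
\end{lemma}

\begin{proof}
The function $F^2$ is regularly varying with index $2-2\gamma>1$. By \eqref{eq:delay}, there are a constant $R=R(\gamma)\ge2$ and a random $x_0>0$ such that, for $x,y\ge x_0$,
\begin{equation}\label{eq:amplify}
T(g(y))\ge R\,T(g(x))\quad\Longrightarrow\quad M(y)\ge4R\,M(x).
\end{equation}
We may increase $x_0$ freely, and we assume that $g(y)\le y-1$ for $y\ge x_0$. Define $x_1$ by $T(x_1)=2T(x_0)$. Put $h=\frac12\log(4R)$ and $\ell_0=2R(h+1)$. Let $P(\ell,y)$ be the statement
\[
T(y)\ge R\,T(y-\ell).
\]

\noindent\emph{Claim.} Let $\ell\ge\ell_0+1$ and $y\ge x_1+\ell+h$. If $P(\ell,g(y'))$ holds for all $y'\in[x_0+\ell+h,\,y]$, then $P(\ell-1,y)$ holds.

\smallskip
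To prove it, take such a $y'$ and put $x=y'-\ell-h$. If $M(y')<4RM(x)$, then $g(y')-g(x)\ge\ell$. So $T(g(y'))\ge RT(g(x))$, contradicting \eqref{eq:amplify}. Hence $M(y')\ge4RM(y'-\ell-h)$ on the whole interval. Integrating,
\[
T(y)\ge4R\big(T(y-\ell-h)-T(x_0)\big)\ge2R\,T(y-\ell-h).
\]
Let $w=y-\ell+1$. If $T(y-\ell-h)\ge T(w)/2$, the claim follows. Otherwise, since $M$ is nondecreasing, $T(w)/2\le(h+1)M(w)$. Then $T(y)\ge(\ell-1)M(w)\ge RT(w)$, and the claim follows again.

Choose $\ell\in\{\ell_0+1,\ell_0+2,\dots\}$ so large that $T(\ell)\ge RT(x_1+h)$. Then $P(\ell,y)$ holds for all $y\le x_1+\ell+h$. Since $g(y')\le y'-1$ and $P(\ell-1,y)$ implies $P(\ell,y)$, the claim extends this range by one unit at a time. So $P(\ell,y)$ holds for all $y$.

It remains to replace the random $\ell$ by $\ell_0$. If $\ell\ge\ell_0+1$ and $P(\ell,y)$ holds for large $y$, then the claim, with $x_0$ increased, gives $P(\ell-1,y)$ for large $y$. After finitely many steps we reach $P(\ell_0,y)$ for large $y$. Therefore
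\[
T(y)\le T(y-\ell_0)+\ell_0M(y)\le\tfrac12T(y)+\ell_0M(y).\qedhere
\]
\end{proof}

\subsection{Speed of the clock}

\begin{lemma}\label{lem:speed}
Let $z=(1-2\gamma)/(1-\gamma)$. For every $\delta>0$, uniformly over large $s\le t$,
\[
\big|\log(t/s)-z\,\sigma(s,t)\big|\le\delta\,\sigma(s,t)+O(1).
\]
\end{lemma}

\begin{proof}
Let $\mu=\log M$ and $\kappa=2-2\gamma$. Let $\underline z$ be the supremum of the numbers $a$ such that
\[
\mu(y)-\mu(x)\ge a(y-x)-O(1)\qquad\text{uniformly over large }x\le y.
\]
Let $\overline z$ be the infimum of the $a$ such that $\mu(y)-\mu(x)\le a(y-x)+O(1)$ in the same sense. By Lemma \ref{lem:linear}, eventually $\mu=\log T+O(1)$ and the slope of $\log T$ lies in $[c,2]$. So $0<\underline z\le\overline z\le2$, and it suffices to prove that $\underline z=\overline z=z$.

Take $x$ large and $L=y-x\ge2$, and write $w=\mu(y)-\mu(x)$. By \eqref{eq:mclock}, $w\le\frac43(L+1)$. Hence $g(y)-g(x)=L-w/2\in[0,L]$. From \eqref{eq:delay} and Proposition \ref{prop:rv} we get, for every $\delta>0$,
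\[
\big|w-\kappa\big(\mu(g(y))-\mu(g(x))\big)\big|\le\delta L+O(1).
\]
For $0<a<\underline z$ this gives $w\ge\kappa a(L-w/2)-\delta L-O(1)$. Solving for $w$, and letting $\delta\to0$ and $a\to\underline z$, we obtain
\[
\underline z\ge\frac{\kappa\underline z}{1+\kappa\underline z/2}.
\]
Since $\underline z>0$, this means $\underline z\ge2-2/\kappa=z$. The same computation with $a>\overline z$ and the inequalities reversed gives $\overline z\le z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powerlaw}]
Lemma \ref{lem:linear} gives $m_t\asymp t$. Lemma \ref{lem:speed} gives $\sum_{r\le t}1/m_r\sim\sigma_t\sim z^{-1}\log t$.

Let $1\le k\le c_0\sqrt{m_t}$ and $s=\tau(\sigma_t-\log(k/c_0))$. Then $\rho(t)\le s\le t$, so $s$ is large when $t$ is, and
\[
k/c_0\le e^{\sigma(s,t)}\le ek/c_0.
\]
By \eqref{eq:sharp}, every $s$-regular vertex has degree at least $k$ in $G_t$. Together with Lemma \ref{lem:young}, this gives
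\[
n_s/2\le N_t(k)\le n_s+Y_{s,t}/k\le CF(s).
\]
Thus $N_t(k)/n_t\asymp F(s)/F(t)$, uniformly in $k$. By Proposition \ref{prop:rv} and Lemma \ref{lem:speed}, for every $\delta>0$,
\[
\Big|\log\frac{F(t)}{F(s)}-(1-\gamma)z\log k\Big|\le\delta\log k+O(1).
\]
Since $(1-\gamma)z=1-2\gamma$, the proof is complete.
\end{proof}

\section{Proof of Lemmas \ref{lem:young} and \ref{lem:hub}: upper bounds on degrees}\label{s:upper}

\begin{proof}[Proof of Lemma \ref{lem:young}]
Fix $s$ beyond a deterministic threshold. By \eqref{eq:tclock}, Proposition \ref{prop:rv} and $sf(s)\le F(s)$,
\begin{equation}\label{eq:b}
\sum_{r>s}f(r)e^{-\sigma(s,r)}\le2s\sum_{r>s}\frac{f(r)}r\le\frac{4F(s)}\gamma=:b.
\end{equation}
The increment $Y_{s,t+1}-Y_{s,t}$ lies in $[0,2]$. By \eqref{eq:rate}, its conditional mean is at most $\lambda_tY_{s,t}+f(t+1)$. For $X_t:=Y_{s,t}e^{-\sigma(s,t)}$ it follows that
\begin{align*}
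\Ed[X_{t+1}-X_t\mid\Fc_t]&\le f(t+1)e^{-\sigma(s,t+1)},\\
{\rm Var}(X_{t+1}\mid\Fc_t)&\le2\big(\lambda_tX_t+f(t+1)\big)e^{-\sigma(s,t+1)}.
\end{align*}
Let $W$ be the martingale part of $X$, with $W_s=X_s=0$. Its increments are bounded by $2$, and $X_t\le W_t+b$ by \eqref{eq:b}. Moreover $\sum_{t\ge s}\lambda_te^{-\sigma(s,t+1)}\le1$. So at the first time that $X_t>2b$ we have $W_t>b$, and the conditional variances up to that time sum to at most $6b$. By Proposition \ref{prop:freedman}, such a time exists with probability at most $e^{-b/16}$. This is summable in $s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hub}]
Fix $s\le t$ and $i\le t+1$, and let $u$ be the $i$-th vertex in order of birth. Let $J$ count the times $r\in[s,t)$ such that $u\in V_r$ and $u$ gains a neighbor outside $V_s$ at step $r+1$. If $u\in V_t$, then $d_t(u)\le n_s+1+J$. The conditional probability that $r$ is counted is at most
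\[
\zeta_r:=\frac{D_r}{2m_r}\Big(f(r+1)+\frac{Y_{s,r}}{m_r}\Big).
\]
Since $1+(e-1)\zeta\le e^{2\zeta}$, we have $\Ed\exp\{J-2\sum_{r=s}^{t-1}\zeta_r\}\le1$. Therefore $J\le2\sum_{r=s}^{t-1}\zeta_r+4\log t$ except with probability $t^{-4}$. A union bound over $s$ and $i$ and the Borel--Cantelli lemma finish the proof.
\end{proof}

\appendix
\section{Results on regularly varying functions and martingales}

We state the classical results used above in the form in which we need them.

\begin{proposition}[Theorem 1.5.6 and Propositions 1.5.8, 1.5.10 of \cite{BGT87}]\label{prop:rv}
The function $F$ is regularly varying with index $1-\gamma$. For every $\delta>0$ there is $x_\delta$ such that
\[
\tfrac12(y/x)^{1-\gamma-\delta}\le F(y)/F(x)\le2(y/x)^{1-\gamma+\delta}\qquad\text{for }x_\delta\le x\le y.
\]
If $\gamma>0$, then $\sum_{r>s}f(r)/r\sim f(s)/\gamma$.
\end{proposition}

\begin{proposition}[Conditional Borel--Cantelli lemma, see \cite{F73}]\label{prop:levy}
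If $\xi_r\in[0,1]$ is $\Fc_{r+1}$-measurable for each $r$, then almost surely
\[
\sum_{r<t}\xi_r=(1+o(1))\sum_{r<t}\Ed[\xi_r\mid\Fc_r]+O(1).
\]
\end{proposition}

\begin{proposition}[Freedman's inequality \cite{F75}]\label{prop:freedman}
Let $W$ be a martingale started at zero, with increments bounded in absolute value by $R$. Let $\langle W\rangle_t$ be the sum of the conditional variances of its increments up to time $t$. For $a,v>0$,
\[
\Pd\big(W_t\ge a\text{ and }\langle W\rangle_t\le v\text{ for some }t\big)\le\exp\Big\{-\frac{a^2}{2(Ra+v)}\Big\}.
\]
\end{proposition}

\begin{thebibliography}{99}
\bibitem{F73} D. Freedman. Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product. \emph{Ann. Probab.} 1, 1973.
\end{thebibliography}

\end{document}
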